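\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\title[Critical small data for the ZK equation by linear estimates]{Critical small data for the Zakharov--Kuznetsov equation: A proof by linear estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35A01}
\keywords{Zakharov--Kuznetsov equation, scattering, endpoint Strichartz estimates}

\begin{document}

\begin{abstract}
Herr and Kinoshita proved global well-posedness and scattering for the Zakharov--Kuznetsov equation with small data of critical regularity in dimension $d\geq5$, and in dimension $d\geq 4$ under a radial symmetry assumption. We give one short proof of all their well-posedness theorems. It uses i) linear endpoint Strichartz estimates, ii) a paraproduct identity, and iii) a Sobolev embedding. Bilinear restriction estimates, the spaces $U^p$ and $V^p$, and the analysis of resonances are not needed.
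\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We study real-valued solutions of the Cauchy problem
\begin{equation}\label{eq:ZK}
\partial_t u+\partial_{x_1}\Delta u=\partial_{x_1}u^2 \quad\text{in }\R\times\R^d,\qquad u(0,\cdot)=u_0 .
\end{equation}
This higher-dimensional relative of the Korteweg--de Vries equation goes back to work of Zakharov and Kuznetsov \cite{ZK} on magnetized plasmas. Its scaling symmetry $u\mapsto\lambda^2u(\lambda^3t,\lambda x)$ preserves the $\dot H^{s_c}$ norm of the data, where $s_c=\frac{d-4}{2}$.

We recall some earlier results. For $d=2$, the $H^1$ theory is due to Faminski\u{\i} \cite{Fa}. The regularity required for local well-posedness was later lowered to $s>1/2$ in \cite{GH,MP} and to $s>-1/4$ in \cite{Ki}. For $d=3$, the ranges $s>9/8$ and $s>1$ were reached in \cite{LS} and \cite{RV}. Herr and Kinoshita \cite{HK23} then covered all $s>s_c$ in every dimension $d\geq3$. For recent work on scattering in low dimensions see \cite{Se} and, for the modified equation, \cite{CK}.

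The critical problem in high dimensions was treated by Herr and Kinoshita in \cite{HK}, and our purpose is to simplify their proof. Put $S=-\partial_{x_1}\Delta$. We say that \eqref{eq:ZK} is \emph{globally well-posed with scattering for small data in $\cH$} if the following holds. Each sufficiently small $u_0\in\cH$ gives rise to a mild solution $u$, which is unique in a Banach space $Z\subset C_b(\R;\cH)$. The map $u_0\mapsto u\in Z$ is Lipschitz, and there are $u_\pm\in\cH$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{tS}u_\pm\|_{\cH}=0 .
\]
The following statements are Theorems 1.1--1.3 of \cite{HK}.

\begin{thm}\label{thm:d5}
Let $d=5$. Then \eqref{eq:ZK} is globally well-posed with scattering for small data in $B^{s_c}_{2,1}(\R^5)$, and in $\dot B^{s_c}_{2,1}(\R^5)$.
\end{thm}

\begin{thm}\label{thm:d6}
Let $d\geq6$. Then \eqref{eq:ZK} is globally well-posed with scattering for small data in $H^{s_c}(\R^d)$, and in $\dot H^{s_c}(\R^d)$.
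\end{thm}

The subscript $\mathrm{rad}$ indicates radial symmetry in $(x_2,\dots,x_d)$.

\begin{thm}\label{thm:rad}
Let $d\geq4$. Then \eqref{eq:ZK} is globally well-posed with scattering for small data in $H^{s_c}_{\mathrm{rad}}(\R^d)$, and in $\dot H^{s_c}_{\mathrm{rad}}(\R^d)$.
\end{thm}

In \cite{HK}, Theorem \ref{thm:d5} is deduced from a Strichartz estimate, which is found by viewing the linear equation as a family of Schr\"odinger equations on $\R^{d-1}$. We take this idea, and the shape of our basic norm, from that paper. Most of \cite{HK} is devoted to Theorems \ref{thm:d6} and \ref{thm:rad}, where every dyadic interaction is estimated with a gain $(N_{\min}/N_{\max})^\varepsilon$. This requires a geometric transversality lemma, bilinear estimates, interpolation in $U^p$ and $V^p$, and, for radial data, a case analysis involving the resonance function.

Two observations replace all of this. First, no gain is needed in high-low interactions. We keep the low frequency factor in one piece and bound it in a mixed Lebesgue norm. A Sobolev embedding controls that norm by the $\ell^2$ sum of the dyadic pieces. Second, radial solutions obey the \emph{isotropic} endpoint estimate in $L^2_tL^{2d/(d-2)}_x$ with a gain of half a derivative in $x_1$. The radial theorem then follows from the same nonlinear argument with other exponents.

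Apart from textbook harmonic analysis we quote two linear results: the Keel--Tao theorem and the homogeneous radial Strichartz estimate for the Schr\"odinger equation. Both are also used in \cite{HK}. No result of \cite{HK} is assumed.

Section \ref{sec:prod} contains the nonlinear argument common to all cases and the proof of Theorem \ref{thm:d5}. Section \ref{sec:sob} adds the Sobolev embedding, which gives Theorem \ref{thm:d6}. Section \ref{sec:rad} adds the isotropic estimate, which gives Theorem \ref{thm:rad}.

\subsection{Notation}\label{subsec:not}

Let $s=s_c$, $x=(x_1,x')$, $\xi=(\xi_1,\xi')$ and $\overline\R=[-\infty,\infty]$. The letters $K,L,M,N,\lambda,\mu$ run over $2^\Z$. Fix $0\leq\psi\in C_c^\infty((1/2,2))$ with $\sum_N\psi(\cdot/N)=1$ on $(0,\infty)$. The multipliers $P_N$, $Q_N$, $R_N$ have the symbols $\psi(|\xi|/N)$, $\psi(|\xi_1|/N)$, $\psi(|\xi'|/N)$. For $\Pi\in\{P,Q,R\}$ let $\Pi_{\leq N}=1-\sum_{K>N}\Pi_K$ and $\Pi_{<N}=\Pi_{\leq N/2}$. These operators are convolutions with measures of uniformly bounded mass, so they are uniformly bounded on all mixed Lebesgue spaces. They preserve radial symmetry in $x'$.

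The norm of $L^r_{x'}L^p_{x_1}$ is written $\|\cdot\|_{r,p}$. For $r_1\leq r_2$ and $p_1\leq p_2$, Young's inequality gives Bernstein's inequality
\begin{equation}\label{eq:bern}
\|P_Nf\|_{r_2,p_2}\lesssim N^{\sigma}\|P_Nf\|_{r_1,p_1},\qquad
\sigma=(d-1)\Big(\frac1{r_1}-\frac1{r_2}\Big)+\frac1{p_1}-\frac1{p_2}.
\end{equation}
For $d\geq5$ and $q\in\{1,2\}$ we use the norm $\|f\|_{\dot B^s_{2,q}}=\big\|N^s\|P_Nf\|_{L^2}\big\|_{\ell^q_N}$. Then $B^s_{2,q}=L^2\cap\dot B^s_{2,q}$, and $q=2$ gives $\dot H^s$ and $H^s$. Intersections carry the sum of the norms. All data spaces in Theorems \ref{thm:d5}--\ref{thm:rad} embed into $L^{d/2}(\R^d)$.

A mild solution is a solution of
\[
u=e^{tS}u_0+\I(\partial_{x_1}u^2),\qquad \I(F)(t)=\int_0^te^{(t-t')S}F(t')\,dt'.
\]
For $F\in L^\infty_tL^{d/4}_x$, the integral $\I(\partial_{x_1}F)(t)$ is a tempered distribution. It is the sum of its $P_N$ pieces, and also of its $Q_N$ pieces, because $P_{\leq N}\partial_{x_1}$ and $Q_{\leq N}\partial_{x_1}$ have norm $O(N)$ on $L^{d/4}$.

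\section{Product estimates and the proof of Theorem \ref{thm:d5}}\label{sec:prod}

We treat two settings at once. In the second, all functions are radial in $x'$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|cccc}
 & r & p & a & b\\ \hline
\text{general setting, } d\geq5\ \ & \frac{2(d-1)}{d-3} & 2 & \frac{d-1}2 & \infty\\
\text{radial setting, } d\geq4 & \frac{2d}{d-2} & \frac{2d}{d-2} & \frac d2 & \frac d2
\end{array}
\]
In both rows,
\begin{equation}\label{eq:exp}
\frac2r+\frac1a=\frac2p+\frac1b=1,\qquad \frac{d-1}a+\frac1b=2,\qquad a,b\geq2 .
\end{equation}
Let $E=L^2_tL^r_{x'}L^p_{x_1}$ and $E'=L^2_tL^{r'}_{x'}L^{p'}_{x_1}$. Dispersion enters only through the following estimate.

\begin{thm}\label{thm:str}
In either setting, let the spatial Fourier transforms of $f$ and $F$ be supported in $\{1/2\leq|\xi_1|\leq2\}$. Then $u=e^{tS}f+\I(F)$ satisfies
\begin{equation}\label{eq:str}
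\|u\|_E\lesssim\|f\|_{L^2}+\|F\|_{E'} .
\end{equation}
\end{thm}

The radial setting is postponed to Section \ref{sec:rad}. In both settings we use the endpoint theorem of Keel and Tao \cite[Theorem 1.2]{KT}. It states that if the operators $U(t)$ are uniformly bounded on $L^2$ and $\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-\gamma}$ with $\gamma>1$, then
\begin{equation}\label{eq:KT}
\Big\|U(t)g+\int_0^tU(t)U(t')^*G(t')\,dt'\Big\|_{L^2_tL^{\rho}}\lesssim\|g\|_{L^2}+\|G\|_{L^2_tL^{\rho'}},\qquad \rho=\frac{2\gamma}{\gamma-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:str} in the general setting]
We follow \cite[Section 2]{HK}. By \eqref{eq:KT} with $\gamma=\frac{d-1}2$, the solution of $\partial_tw=i\Delta_{x'}w+G$, $w(0)=g$, on $\R\times\R^{d-1}$ obeys
\begin{equation}\label{eq:schr}
\|w\|_{L^2_tL^r_{x'}}\lesssim\|g\|_{L^2}+\|G\|_{L^2_tL^{r'}_{x'}} .
\end{equation}
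For fixed $\xi_1$, the function $w=e^{-it\xi_1^3}\F_{x_1}u$ solves
\[
\partial_tw=-i\xi_1\Delta_{x'}w+e^{-it\xi_1^3}\F_{x_1}F .
\]
Since $|\xi_1|\sim1$, we can apply \eqref{eq:schr} in the time variable $-\xi_1t$ with a uniform constant. As $r'\leq2\leq r$, Plancherel's theorem and Minkowski's inequality give
\begin{equation}\label{eq:fibre}
\begin{split}
\|u\|_{L^2_tL^r_{x'}L^2_{x_1}}&\lesssim\|\F_{x_1}u\|_{L^2_{\xi_1}L^2_tL^r_{x'}}
\lesssim\|f\|_{L^2}+\|\F_{x_1}F\|_{L^2_{\xi_1}L^2_tL^{r'}_{x'}}\\
&\lesssim\|f\|_{L^2}+\|F\|_{L^2_tL^{r'}_{x'}L^2_{x_1}} .
\end{split}
\end{equation}
This is \eqref{eq:str}, because $p=2$.
\end{proof}

\begin{defn}\label{def:norms}
For a space-time norm $Y$ let $[u]_Y=\big(\sum_\lambda\lambda\|Q_\lambda u\|_Y^2\big)^{1/2}$. With $W_0=L^\infty_tL^a_{x'}L^b_{x_1}$ and $W_1=L^2_tL^{2a}_{x'}L^{2b}_{x_1}$, set
\begin{gather*}
\|u\|_X=\|u\|_{L^\infty_tL^2_x}+[u]_E,\qquad \|u\|_W=\|u\|_{W_0}+[u]_{W_1},\\
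\|u\|_{X^s_q}=\big\|N^s\|P_Nu\|_X\big\|_{\ell^q_N}.
\end{gather*}
\end{defn}

The bracket measures half a derivative in $x_1$. The next lemma shows that the linear flow recovers the derivative in the nonlinearity.

\begin{lem}\label{lem:lin}
Let $f\in L^2$ and $F\in L^\infty_tL^{d/4}_x$ with $[F]_{E'}<\infty$. Then $u=e^{tS}f+\I(\partial_{x_1}F)$ satisfies $e^{-tS}u(t)\in C(\overline\R;L^2)$ and
\[
\|u\|_X\lesssim\|f\|_{L^2}+[F]_{E'} .
\]
\end{lem}

\begin{proof}
By \eqref{eq:exp} we have $\frac{d-1}r+\frac1p=\frac d2-1$. Rescaling \eqref{eq:str} by $(t,x)\mapsto(\lambda^3t,\lambda x)$ therefore gives
\[
\lambda^{\frac12}\|Q_\lambda u\|_E\lesssim\|Q_\lambda f\|_{L^2}+\lambda^{-\frac12}\|\partial_{x_1}Q_\lambda F\|_{E'}
\lesssim\|Q_\lambda f\|_{L^2}+\lambda^{\frac12}\|Q_\lambda F\|_{E'} .
\]
Taking the $\ell^2_\lambda$ norm bounds $[u]_E$. The dual of the case $F=0$ and the almost orthogonality of the $Q_\lambda$ in $L^2$ yield, for every interval $J$,
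\[
\Big\|\int_Je^{-tS}\partial_{x_1}F(t)\,dt\Big\|_{L^2}\lesssim[\one_JF]_{E'} .
\]
This bounds $\|u\|_{L^\infty_tL^2_x}$. By dominated convergence, the right side tends to zero as $J$ shrinks to a point of $\overline\R$. This proves the continuity.
\end{proof}

\begin{lem}\label{lem:prod}
For $u,v\in L^\infty_tL^{d/2}_x$ we have
\begin{equation}\label{eq:prod0}
[uv]_{E'}\lesssim\|u\|_X\|v\|_W .
\end{equation}
If $d\geq5$ and $q\in\{1,2\}$, then also
\begin{equation}\label{eq:prods}
\big\|N^s[P_N(uv)]_{E'}\big\|_{\ell^q_N}\lesssim\|u\|_{X^s_q}\|v\|_W+\|u\|_W\|v\|_{X^s_q}.
\end{equation}
\end{lem}

\begin{proof}
For $\Pi\in\{P,Q\}$ we use Bony's decomposition \cite{Bo} in the form
\begin{equation}\label{eq:para}
\Pi_N(uv)=\sum_{K>N/8}\Pi_N\big(\Pi_Ku\;\Pi_{\leq K}v+\Pi_{<K}u\;\Pi_Kv\big).
\end{equation}
Indeed, the terms in parentheses telescope to $uv-\Pi_{\leq N/8}u\;\Pi_{\leq N/8}v$, with convergence in $L^{d/4}_x$ for almost every $t$, and $\Pi_N$ annihilates the last product.

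By \eqref{eq:exp} and H\"older's inequality, multiplication maps both $E\times W_0$ and $L^\infty_tL^2_x\times W_1$ into $E'$. Hence \eqref{eq:para} with $\Pi=Q$ gives
\[
\lambda^{\frac12}\|Q_\lambda(uv)\|_{E'}\lesssim\sum_{\mu>\lambda/8}\Big(\frac\lambda\mu\Big)^{\frac12}\mu^{\frac12}
\big(\|Q_\mu u\|_E\|v\|_{W_0}+\|u\|_{L^\infty_tL^2_x}\|Q_\mu v\|_{W_1}\big).
\]
Young's inequality for sequences proves \eqref{eq:prod0}. Next take $\Pi=P$ and apply \eqref{eq:prod0} to each product, with the factor of frequency $K$ in $X$. This gives
\[
N^s[P_N(uv)]_{E'}\lesssim\sum_{K>N/8}\Big(\frac NK\Big)^sK^s\big(\|P_Ku\|_X\|v\|_W+\|u\|_W\|P_Kv\|_X\big).
\]
Since $s>0$, Young's inequality proves \eqref{eq:prods}.
\end{proof}

We pair the data spaces $\cH$ with solution norms $Z$ as follows:
\begin{equation}\label{eq:pairs}
(\cH,Z)=\begin{cases}
(\dot B^s_{2,q},\,X^s_q)\ \text{ or }\ (L^2\cap\dot B^s_{2,q},\,X\cap X^s_q), & d\geq5,\ q\in\{1,2\},\\
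(L^2,\,X), & d=4 .
\end{cases}
\end{equation}
The Banach space $Z$ consists of the real-valued $u$ with $e^{-tS}u(t)\in C(\overline\R;\cH)$ and $\|u\|_Z<\infty$. In the radial setting we take the radial subspaces of $\cH$ and $Z$.

\begin{prop}\label{prop:fix}
In either setting, let $(\cH,Z)$ be as in \eqref{eq:pairs} and suppose that
\begin{equation}\label{eq:emb}
\|v\|_W\lesssim\|v\|_Z\qquad\text{for } v\in L^\infty_tL^{d/2}_x .
\end{equation}
Then \eqref{eq:ZK} is globally well-posed with scattering for small data in $\cH$.
\end{prop}

\begin{proof}
Let $\cN(u,v)=\I(\partial_{x_1}(uv))$. Lemmas \ref{lem:lin} and \ref{lem:prod}, together with \eqref{eq:emb}, give
\begin{equation}\label{eq:bil}
\|e^{tS}u_0\|_Z\leq C\|u_0\|_{\cH},\qquad\|\cN(u,v)\|_Z\leq C\|u\|_Z\|v\|_Z .
\end{equation}
Lemma \ref{lem:lin} also gives $e^{-tS}\cN(u,v)\in C(\overline\R;\cH)$. Here the sum of the dyadic pieces converges in $\dot B^s_{2,q}$ uniformly in $t$, because in $X^s_q$ the supremum in $t$ is taken before the sum in $N$.

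If $\|u_0\|_{\cH}\leq(8C^2)^{-1}$, then $u\mapsto e^{tS}u_0+\cN(u,u)$ maps the ball $\|u\|_Z\leq(4C)^{-1}$ into itself with Lipschitz constant $1/2$. Its fixed point $u$ is a $2C$-Lipschitz function of $u_0$, and it scatters by the definition of $Z$.

It remains to prove uniqueness in all of $Z$. Let $v\in Z$ be a solution that equals $u$ on $[0,t_0]$, where $t_0\geq0$, and let $J=[t_0,t_0+\delta]$. On $J$ we have $u-v=\cN(\one_J(u-v),\one_J(u+v))$. The proof of \eqref{eq:bil} did not use continuity in time, so
\[
\|\one_J(u-v)\|_Z\leq C\|\one_J(u+v)\|_Z\|\one_J(u-v)\|_Z .
\]
By dominated convergence, $\|\one_J(u+v)\|_Z\to2\|u(t_0)\|_{\cH}\leq(2C)^{-1}$ as $\delta\to0$. Thus $u=v$ on $J$ for small $\delta$, and by continuity for all $t\geq0$. Negative times are handled in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:d5}]
By \eqref{eq:exp}, $\frac1r-\frac1{2a}=\frac12-\frac1a$ and $\frac1p-\frac1{2b}=\frac12-\frac1b$. Hence \eqref{eq:bern} applies, with $\sigma=\frac d2-2=s$, to both choices
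\begin{equation}\label{eq:choices}
(r_1,p_1;r_2,p_2)=(2,2;a,b)\quad\text{and}\quad(r_1,p_1;r_2,p_2)=(r,p;2a,2b).
\end{equation}
So $\|P_Nv\|_W\lesssim N^s\|P_Nv\|_X$. Summing in $N$ gives \eqref{eq:emb} for $q=1$, and we apply Proposition \ref{prop:fix} in the general setting.
\end{proof}

\section{A Sobolev embedding and the proof of Theorem \ref{thm:d6}}\label{sec:sob}

If $r_1<r_2$, then Bernstein's inequality can be summed in $\ell^2$. Embeddings of this type are classical, see Jawerth \cite{Ja} and, for mixed norms, Johnsen and Sickel \cite{JS}. We need to allow $p_2=\infty$, so we give a proof by the familiar device of expanding the square.

\begin{lem}\label{lem:sob}
Let $2\leq r_1<r_2<\infty$ and $1\leq p_1\leq p_2\leq\infty$, and let $\sigma$ be as in \eqref{eq:bern}. Then, for $f\in L^{d/2}(\R^d)$,
\[
\|f\|_{r_2,p_2}^2\lesssim\sum_NN^{2\sigma}\|P_Nf\|_{r_1,p_1}^2 .
\]
\end{lem}

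\begin{proof}
Put $c_N=N^\sigma\|P_Nf\|_{r_1,p_1}$ and $g_N(x')=\|P_Nf(\cdot,x')\|_{L^{p_2}_{x_1}}$. Define $r_\pm$ by $\frac1{r_\pm}=\frac1{r_2}\pm\frac{\varepsilon}{d-1}$, with $\varepsilon>0$ so small that $r_1<r_\pm<\infty$. By \eqref{eq:bern}, $\|g_N\|_{L^{r_\pm}}\lesssim N^{\mp\varepsilon}c_N$. The triangle inequality in $L^{r_2/2}$, H\"older's inequality and Schur's test now give
\begin{align*}
\|f\|_{r_2,p_2}^2\leq\Big\|\Big(\sum_Ng_N\Big)^2\Big\|_{L^{r_2/2}}
&\leq2\sum_{K\leq N}\|g_K\|_{L^{r_-}}\|g_N\|_{L^{r_+}}\\
&\lesssim\sum_{K\leq N}\Big(\frac KN\Big)^\varepsilon c_Kc_N\lesssim\sum_Nc_N^2 .\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:emb}
In either setting, if $a>2$, then $\|v\|_W\lesssim\|v\|_{X^s_2}$ for $v\in L^\infty_tL^{d/2}_x$.
\end{prop}

\begin{proof}
Since $a>2$, both choices in \eqref{eq:choices} satisfy $r_1<r_2$. Apply Lemma \ref{lem:sob} to $v(t)$ with the first choice and take the supremum in $t$. Apply it to $Q_\lambda v(t)$ with the second choice and integrate in $t$. We obtain
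\[
\|v\|_{W_0}^2\lesssim\sum_NN^{2s}\|P_Nv\|_{L^\infty_tL^2_x}^2,\qquad
\|Q_\lambda v\|_{W_1}^2\lesssim\sum_NN^{2s}\|Q_\lambda P_Nv\|_E^2 .
\]
Now multiply the second inequality by $\lambda$ and sum in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:d6}]
In the general setting with $d\geq6$ we have $a=\frac{d-1}2>2$. So \eqref{eq:emb} holds for $q=2$, and Proposition \ref{prop:fix} applies.
\end{proof}

\section{An isotropic Strichartz estimate and the proof of Theorem \ref{thm:rad}}\label{sec:rad}

In this section $d\geq4$ and $r=p=\frac{2d}{d-2}$. We have to prove Theorem \ref{thm:str} for radial functions. Near the $\xi_1$-axis the phase is nondegenerate and no symmetry is needed. Away from the axis we use the following estimate of Guo and Wang \cite[Theorem 1.5(b)]{GW}, see also \cite{CL}: for radial $g\in L^2(\R^{d-1})$,
\begin{equation}\label{eq:GW}
\|e^{it\Delta_{x'}}R_1g\|_{L^2_tL^\rho_{x'}}\lesssim\|g\|_{L^2}\qquad\text{if }\ \rho>\rho_0:=\frac{4d-6}{2d-5}.
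\end{equation}
Note that $r>\rho_0$ is equivalent to $d>3$. The inhomogeneous counterpart of \eqref{eq:GW} is due to Guo, Li, Nakanishi and Yan \cite[Theorem 1.3]{GLNY}. For completeness, the next proof includes a variant of their short argument.

\begin{lem}\label{lem:radschr}
Estimate \eqref{eq:schr} holds with $r=\frac{2d}{d-2}$ if $g$ and $G(t)$ are radial and have Fourier support in $\{|\xi'|\geq1/4\}$.
\end{lem}

\begin{proof}
It suffices to show, and then sum over $M\geq1/4$, the bound
\[
\|R_Mw\|_{L^2_tL^r_{x'}}\lesssim M^{-\frac1d}\|g\|_{L^2}+M^{-\frac2d}\|G\|_{L^2_tL^{r'}_{x'}}
\]
for all radial $g$ and $G$. Since $(d-1)(\frac12-\frac1r)-1=-\frac1d$, scaling reduces this to $M=1$. By \eqref{eq:GW} we may take $g=0$, and by time reversal we may take $G$ supported in $t>0$. For dyadic $L\geq1$ let
\[
T_LG(t)=\int_\R\psi\Big(\frac{t-t'}L\Big)e^{i(t-t')\Delta_{x'}}R_1G(t')\,dt' .
\]
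The remainder $R_1w-\sum_{L\geq1}T_LG$ involves only $0\leq t-t'\leq1$. It obeys the required bound because $\|e^{it\Delta_{x'}}R_1\|_{L^{r'}\to L^r}\lesssim1$ by Bernstein's inequality.

Fix $\rho\in(\rho_0,r)$. Without the factor $\psi$, the integral defining $T_L$ maps radial functions in $L^2_tL^{\rho'}$ to $L^2_tL^\rho$, by \eqref{eq:GW} and its dual. Writing
\[
\psi\Big(\frac{t-t'}L\Big)=\frac1{2\pi}\int_\R\widehat\psi(\omega)e^{i\omega t/L}e^{-i\omega t'/L}\,d\omega,
\]
we see that the same holds for $T_L$, uniformly in $L$. The dispersive estimate on $\R^{d-1}$ gives $\|T_L\|_{L^2_tL^1\to L^2_tL^\infty}\lesssim L^{1-\frac{d-1}2}\leq L^{-\frac12}$. Apply the Riesz--Thorin theorem to $T_L$ composed with the average over rotations. This yields $\|T_LG\|_{L^2_tL^r}\lesssim L^{-\varepsilon}\|G\|_{L^2_tL^{r'}}$ for some $\varepsilon>0$, and we can sum in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:str} in the radial setting]
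After splitting $f$ and $F$ with $R_{\leq1/4}$ and $1-R_{\leq1/4}$, we may assume that their Fourier supports lie in $\{|\xi'|\geq1/4\}$ or in $\{|\xi'|\leq1/2\}$.

In the first case, Lemma \ref{lem:radschr} provides \eqref{eq:schr} for each fixed $\xi_1$, so \eqref{eq:fibre} holds with the present value of $r$. Since $|\xi_1|\leq2$, Bernstein's inequality in $x_1$ gives
\[
\|u\|_E\lesssim\|u\|_{L^2_tL^r_{x'}L^2_{x_1}}\lesssim\|f\|_{L^2}+\|F\|_{L^2_tL^{r'}_{x'}L^2_{x_1}}\lesssim\|f\|_{L^2}+\|F\|_{E'} .
\]

In the second case, the frequencies lie in the compact set $\Omega=\{1/2\leq|\xi_1|\leq2,\ |\xi'|\leq1/2\}$. The symbol of $e^{tS}$ is $e^{it\varphi}$ with $\varphi(\xi)=\xi_1|\xi|^2$, and
\[
\det\nabla^2\varphi(\xi)=2^d\xi_1^{d-2}\big(3\xi_1^2-|\xi'|^2\big)\neq0\qquad\text{on }\Omega .
\]
(For $d=2$, the better dispersion away from the cone $3\xi_1^2=|\xi'|^2$ was exploited in \cite{MP}.) Choose a real $m\in C_c^\infty(\R^d)$ that equals $1$ near $\Omega$ and is supported where this determinant is nonzero. Let $U(t)$ be the multiplier with symbol $me^{it\varphi}$. By stationary phase \cite[Chapter VIII, \S3]{St}, the kernel of $U(t)U(t')^*$ is $O(|t-t'|^{-d/2})$, uniformly in $x$. Now \eqref{eq:KT} with $\gamma=d/2$ is exactly \eqref{eq:str}.
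\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rad}]
We check \eqref{eq:emb} in the radial setting. If $d=4$, then $a=b=2$ and $r=p=4$, so the norms $W$ and $X$ coincide. If $d\geq5$, then $a=d/2>2$, and Proposition \ref{prop:emb} gives \eqref{eq:emb} for $q=2$. In both cases Proposition \ref{prop:fix} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem{CL} Y. Cho and S. Lee, \emph{Strichartz estimates in spherical coordinates}, Indiana Univ. Math. J. \textbf{62} (2013), 991--1020.

\bibitem{CK} S. Correia and S. Kinoshita, \emph{Global well-posedness and scattering for the 2D modified Zakharov--Kuznetsov equation}, arXiv:2507.23397.

\bibitem{Fa} A. V. Faminski\u{\i}, \emph{The Cauchy problem for the Zakharov--Kuznetsov equation}, Differential Equations \textbf{31} (1995), 1002--1012.

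\bibitem{GH} A. Gr\"unrock and S. Herr, \emph{The Fourier restriction norm method for the Zakharov--Kuznetsov equation}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 2061--2068.

\bibitem{GLNY} Z. Guo, J. Li, K. Nakanishi, and L. Yan, \emph{On the boundary Strichartz estimates for wave and Schr\"odinger equations}, J. Differential Equations \textbf{265} (2018), 5656--5675. Numbering as in arXiv:1805.01180.

\bibitem{GW} Z. Guo and Y. Wang, \emph{Improved Strichartz estimates for a class of dispersive equations in the radial case and their applications to nonlinear Schr\"odinger and wave equations}, J. Anal. Math. \textbf{124} (2014), 1--38. Numbering as in arXiv:1007.4299.

\bibitem{HK} S. Herr and S. Kinoshita, \emph{The Zakharov--Kuznetsov equation in high dimensions: small initial data of critical regularity}, J. Evol. Equ. \textbf{21} (2021), 2105--2121. Numbering as in arXiv:2008.10256.

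\bibitem{HK23} S. Herr and S. Kinoshita, \emph{Subcritical well-posedness results for the Zakharov--Kuznetsov equation in dimension three and higher}, Ann. Inst. Fourier \textbf{73} (2023), 1203--1267.

\bibitem{Ja} B. Jawerth, \emph{Some observations on Besov and Lizorkin--Triebel spaces}, Math. Scand. \textbf{40} (1977), 94--104.

\bibitem{JS} J. Johnsen and W. Sickel, \emph{A direct proof of Sobolev embeddings for quasi-homogeneous Lizorkin--Triebel spaces with mixed norms}, J. Funct. Spaces Appl. \textbf{5} (2007), 183--198.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{Ki} S. Kinoshita, \emph{Global well-posedness for the Cauchy problem of the Zakharov--Kuznetsov equation in 2D}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 451--505.

\bibitem{LS} F. Linares and J.-C. Saut, \emph{The Cauchy problem for the 3D Zakharov--Kuznetsov equation}, Discrete Contin. Dyn. Syst. \textbf{24} (2009), 547--565.

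\bibitem{MP} L. Molinet and D. Pilod, \emph{Bilinear Strichartz estimates for the Zakharov--Kuznetsov equation and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 347--371.

\bibitem{RV} F. Ribaud and S. Vento, \emph{Well-posedness results for the three-dimensional Zakharov--Kuznetsov equation}, SIAM J. Math. Anal. \textbf{44} (2012), 2289--2304.

\bibitem{Se} J. Segata, \emph{Scattering problem for Zakharov--Kuznetsov equation in three space dimensions}, arXiv:2603.01338.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, \emph{Three-dimensional solitons}, Sov. Phys. JETP \textbf{39} (1974), 285--286.

\end{thebibliography}
\end{document}
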